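\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hcA}{\hat{\mathcal{A}}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}
\title{Characteristic random subgroups of free groups\\ generated by fourth powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

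\begin{abstract}
Bowen, Grigorchuk and Kravchenko proved that a nonabelian free group of at most countable rank has $2^{\aleph_0}$ continuous characteristic random subgroups that are weakly mixing under conjugation. Their argument depends on the existence of uncountably many varieties of groups. We give a short, self-contained proof in which the subgroups are generated by a random set of fourth powers. We also give a short proof of their classification of the characteristic random subgroups of the free abelian group of countably infinite rank.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of \cite{BGK}, which supplies free groups, and through them many groups of geometric origin, with a continuum of weakly mixing random subgroups. Our tools are Bernoulli percolation and one computation with anticommuting symbols.

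For a countable group $G$, write $\Sub(G)\subset\{0,1\}^G$ for the compact space of its subgroups. A Borel probability measure on $\Sub(G)$ is an \emph{invariant random subgroup} (IRS) if conjugation preserves it, and a \emph{characteristic random subgroup} (CRS) if all of $\Aut(G)$ preserves it. We use the same names for a random subgroup with such a law. A measure without atoms is called \emph{continuous}.

Large families of IRS's of free groups have been constructed by Bowen \cite{Bo}, Hartman and Yadin \cite{HY}, and Kechris and Quorning \cite{KQ}. Invariance under every automorphism is harder to arrange, but it is the property that passes from a normal subgroup to the ambient group. The main theorem of \cite{BGK} is the following.

\begin{thm}\label{thm:free}
Let $F$ be a free group of rank $r$, where $2\le r\le\aleph_0$. Then $F$ has $2^{\aleph_0}$ continuous CRS's that are weakly mixing for $\Inn(F)$.
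\end{thm}

Our examples are easy to describe. Let $N=[F,F]$ and let $N^2$ be the subgroup generated by the squares of elements of $N$. Select each nontrivial coset of $N^2$ in $N$ independently with probability $t\in(0,1)$, and take the subgroup generated by the fourth powers of all elements of the selected cosets. This is visibly a CRS. The only real work is to show that the subgroup remembers which cosets were selected (Proposition \ref{prop:key}).

The geometric application in \cite{BGK} follows by the argument given there, which we recall.

\begin{thm}\label{thm:hyp}
Each of the following groups $G$ has $2^{\aleph_0}$ continuous weakly mixing IRS's:
\begin{itemize}
\item a non-elementary hyperbolic group;
\item the mapping class group of a closed oriented surface with finitely many (possibly no) punctures and negative Euler characteristic, other than the thrice-punctured sphere;
\item the outer automorphism group of a free group of finite rank at least $2$.
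\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:hyp} from Theorem \ref{thm:free}]
Each of these countable groups has a nonabelian free normal subgroup $F$. This is due to Delzant \cite{De} in the first case and to Dahmani, Guirardel and Osin \cite[\S 8]{DGO} in the others. Conjugation by an element of $G$ is an automorphism of $F$, so a CRS of $F$ is an IRS of $G$. If it is weakly mixing for $F$, then it is weakly mixing for the larger group $G$.
\end{proof}

\begin{remark}
The thrice-punctured sphere is not excluded in \cite{BGK}, but it has to be, because its mapping class group is finite.
\end{remark}

Let us compare our proof of Theorem \ref{thm:free} with earlier work. The proof in \cite{BGK} starts from $2^{\aleph_0}$ characteristic subgroups of $F$, obtained from Adyan's infinite independent system of laws \cite{A}; the theorems of Ol'shanskii \cite{Ol} or Vaughan-Lee \cite{VL} would also serve. It attaches one CRS to each of these subgroups, and proves weak mixing by Pontryagin duality and the construction of an invariant Schreier basis. Kechris and Quorning \cite{KQ} replace Adyan's theorem by small cancellation theory, but only in rank $2$, and the weak mixing that they state is for $\Aut(F)$. Here the continuum comes from the parameter $t$. No theorem on varieties, small cancellation or duality is used, and all ranks are treated at once.

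Three ideas are borrowed. Percolation on a permuted family of subgroups is a familiar source of IRS's; see \cite{HY,KQ}. Obtaining weak mixing from the action of a basis element on the homology of a subgroup of $[F,F]$ is the strategy of \cite{BGK}. Finally, testing fourth powers in a nilpotent group of class two, extended by permutations of its generators, goes back to the proofs by Bryant \cite{Br} and Kleiman \cite{Kl} that the laws $(x_1^2\cdots x_n^2)^4=1$ have no finite basis. Proposition \ref{prop:key} is a variant of that device, and we prove it from scratch.

The paper \cite{BGK} also contains a classification theorem, which is independent of the above and which we reprove as well. Let $\cA=\oplus_\N\Z$. For $n\ge0$ let $\cA_n=\cA/n\cA$, and let $\hcA_n$ be its Pontryagin dual. A CRS of the compact group $\hcA_n$ is a probability measure on its Chabauty space of closed subgroups that is invariant under all continuous automorphisms. A CRS is \emph{indecomposable} if it is an extreme point of the set of CRS's. Following \cite{BGK}, a finite abelian group $D$ is \emph{over $m$} if $mD_1\ne0$ for every nonzero direct summand $D_1$ of $D$. Call a pair $(m,D)$ \emph{$n$-admissible} if $m\ge 0$, $n\in m\Z$, $D$ is over $m$ and $nD=0$. We consider $D$ up to isomorphism.

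\begin{thm}\label{thm:abelian}
Let $n\ge0$. Each of the following rules is a bijection from the $n$-admissible pairs $(m,D)$ onto the indecomposable CRS's of the indicated group.
\begin{itemize}
\item For $\cA_n$: the law of $m\cA_n\cap\Ker(h)$, where $h\in\Hom(\cA_n,D)$ is Haar-random.
\item For $\hcA_n$: the law of $\Ann(m\cA_n)+h(D)$, where $h\in\Hom(D,\hcA_n)$ is Haar-random and $\Ann$ denotes the annihilator.
\end{itemize}
\end{thm}

The case of prime $n$ is due to Gnedin and Olshanski \cite{GO}; see also \cite{AL} for a recent treatment of invariant measures over finite fields. The proof in \cite{BGK} combines the de Finetti--Hewitt--Savage theorem with transvections and Pr\"ufer's theorem. We show that the transvections suffice.

\medskip
\noindent{\bf Organization.} In \S\ref{sec:prelim} we recall a fact about Bernoulli measures. Theorem \ref{thm:free} is proved in \S\ref{sec:free}. Theorem \ref{thm:abelian} is proved in \S\ref{sec:abelian}, which can be read separately.

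\section{Preliminaries}\label{sec:prelim}

A probability-preserving action is \emph{weakly mixing} if $L^2$ has no nonzero finite-dimensional invariant subspace orthogonal to the constants. This property passes to factors, and from a subgroup to the whole group.

For a countable set $X$ and $t\in(0,1)$, let $\beta_t$ be the law of the random subset of $X$ that contains each point independently with probability $t$. Every permutation of $X$ preserves $\beta_t$, and $\beta_t$ is continuous if $X$ is infinite. The next lemma is standard.

\begin{lem}\label{lem:bernoulli}
If a permutation $\sigma$ of $X$ has no finite orbit, then $\langle\sigma\rangle$ acts weakly mixingly on $(2^X,\beta_t)$.
\end{lem}

\begin{proof}
For finite $S,T\subset X$ we have $\sigma^kS\cap T=\emptyset$ for all large $k$. Hence $\langle\sigma^kf,f\rangle\to0$ for every mean-zero $f$ depending on finitely many coordinates, and by density for every mean-zero $f\in L^2$. So $\sigma$ has no mean-zero eigenvector. A nonzero finite-dimensional invariant subspace orthogonal to the constants would contain one.
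\end{proof}

\section{Characteristic random subgroups of free groups}\label{sec:free}

Let $F$ be as in Theorem \ref{thm:free} and let $N=[F,F]$, a nontrivial free group. The quotient $V=N/N^2$ is a nonzero vector space over the field $\F_2$ with two elements. We write it additively, and denote the image of $g\in N$ by $\bar g$. Since $N$ and $N^2$ are characteristic in $F$, the group $\Aut(F)$ permutes the countable set $X=V\setminus\{0\}$.

\begin{prop}\label{prop:key}
For every $v\in X$ there is a homomorphism $\pi_v$ from $N$ to some group such that, for all $g\in N$,
\[
\pi_v(g^4)\ne1\quad\Longleftrightarrow\quad \bar g=v .
\]
\end{prop}

\begin{lem}\label{lem:mixing}
If $a$ belongs to a free basis of $F$, then the inner automorphism $\Ad(a)$ has no finite orbit in $X$. In particular, $X$ is infinite.
\end{lem}

We prove these in the next two subsections, after deducing the theorem.

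\begin{proof}[Proof of Theorem \ref{thm:free}]
For $\omega\subset X$ put
\[
H_\omega=\langle\, g^4 :\ g\in N,\ \bar g\in\omega\,\rangle .
\]
The map $\omega\mapsto H_\omega$ is $\Aut(F)$-equivariant. It is Borel, because $\{\omega: f\in H_\omega\}$ is open in $2^X$ for each $f\in F$. So the image $\lambda_t$ of $\beta_t$ under this map is a CRS of $F$.

Let $g\in N$ with $\bar g=v\in X$. If $v\notin\omega$, then $\pi_v$ kills every generator of $H_\omega$ but does not kill $g^4$. Therefore
\[
g^4\in H_\omega\quad\Longleftrightarrow\quad \bar g\in\omega .
\]
It follows that $\omega\mapsto H_\omega$ is injective, so $\lambda_t$ is continuous. It also follows that $\lambda_t(\{H: g^4\in H\})=t$, so the measures $\lambda_t$, $0<t<1$, are distinct. By Lemmas \ref{lem:mixing} and \ref{lem:bernoulli}, $\beta_t$ is weakly mixing for $\Inn(F)$, and hence so is its factor $\lambda_t$.
\end{proof}

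\subsection{Fourth powers}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Choose a complement $W$ to $\F_2v$ in $V$, and write
\[
\bar g=\ep(g)\,v+u(g),\qquad \ep(g)\in\{0,1\},\quad u(g)\in W .
\]
Consider the complex Clifford algebra with generators $e_w$ ($w\in W$) and relations
\[
e_w^2=i,\qquad e_we_{w'}=-e_{w'}e_w\quad(w\ne w'),
\]
where $i=\sqrt{-1}$. As a vector space it has a basis of monomials $e_S=\prod_{w\in S}e_w$, where $S\subset W$ is finite and the factors are taken in a fixed order. In particular, $-1\ne1$ in this algebra. The relations give
\begin{equation}\label{eq:cliff}
e_S^2=\pm i^{|S|},\qquad e_Te_S=(-1)^{|S||T|-|S\cap T|}\,e_Se_T .
\end{equation}

Let $B$ be the group of units generated by the $e_w$. Its elements have the form $i^je_S$, and the parity of $|S|$ is additive under multiplication. An element $u\in W$ acts on the algebra, and on $B$, by the automorphism $b\mapsto b^u$ that sends $e_w$ to $e_{w+u}$. This action preserves parity. Define $\pi_v:N\to B\rtimes W$ on a free basis of $N$ by
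\[
\pi_v(x)=\big(e_0^{\,\ep(x)},\,u(x)\big).
\]
Then for every $g\in N$ we have $\pi_v(g)=(b,u)$, where $u=u(g)$ and $b=i^je_S$ with $|S|\equiv\ep(g)\pmod 2$. By \eqref{eq:cliff}, $b^2$ is a scalar and $b^4=(-1)^{\ep(g)}$.

If $u=0$, then $\pi_v(g)^4=((-1)^{\ep(g)},0)$. This is nontrivial exactly when $\ep(g)=1$, that is, when $\bar g=v$.

If $u\ne0$, then $\pi_v(g)^2=(b\,b^u,0)$, and $b^u$ is a multiple of $e_{S+u}$. The set $S\cap(S+u)$ is a disjoint union of pairs $\{w,w+u\}$, so it has even size. Thus \eqref{eq:cliff} gives $b^ub=(-1)^{\ep(g)}b\,b^u$. Also $(b^u)^2=b^2$, because $b^2$ is a scalar. Hence
\[
(b\,b^u)^2=(-1)^{\ep(g)}\,b^2(b^u)^2=(-1)^{\ep(g)}\,b^4=1,
\]
and so $\pi_v(g)^4=1$.
\end{proof}

\subsection{Mixing}

\begin{proof}[Proof of Lemma \ref{lem:mixing}]
Let $\Gamma$ be the Cayley graph of the free abelian group $F/N$ with respect to the given basis. Then $N=\pi_1(\Gamma)$, so $V=H_1(\Gamma;\F_2)$. Since $\Gamma$ is a graph, this identifies each $v\in X$ with a nonempty finite set of edges: $\bar g$ corresponds to the edges crossed an odd number of times by the loop $g$. Under this identification $\Ad(a)$ is translation by $aN$. For $k\ne0$, translation by $a^kN$ adds $k$ to the $a$-coordinate of every vertex, so it preserves no nonempty finite set of edges.
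\end{proof}

\section{Characteristic random subgroups of abelian groups}\label{sec:abelian}

We need two lemmas for Theorem \ref{thm:abelian}. Let $f_1,f_2,\ldots$ be the standard basis of $\cA$, and let $\cA'$ be the span of $f_2,f_3,\ldots$. For $a\in\cA'$, let $\tau_a\in\Aut(\cA)$ be the transvection that fixes $\cA'$ pointwise and sends $f_1$ to $f_1+a$. An element of $\cA$ is \emph{primitive} if it belongs to some basis.

\begin{lem}\label{lem:finite}
Let $H$ be a CRS of $\cA$. Almost surely, if $H$ contains a primitive element then $H$ has finite index.
\end{lem}

\begin{proof}
The primitive elements form a single countable $\Aut(\cA)$-orbit, so it suffices to treat $f_1$. Put $H'=H\cap\cA'$. Replacing $H$ by $\tau_a(H)$ changes neither $H'$ nor the law of $H$. Hence, almost surely,
\[
\Prob(f_1+a\in H\mid H')=\Prob(f_1\in H\mid H')\qquad\text{for all }a\in\cA'.
\]
Given $H'$, the events on the left are disjoint for $a$ in distinct cosets of $H'$. So their common probability is $0$ when $\cA'/H'$ is infinite. Thus $f_1\in H$ almost surely implies that $\cA'/H'$ is finite. It also implies $\cA/H\cong\cA'/H'$.
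\end{proof}

\begin{lem}\label{lem:haar}
Let $Q$ be a finite abelian group and let $H$ be a CRS of $\cA$ with $\cA/H\cong Q$ almost surely. Then $H$ has the law of $\Ker(h)$ for a Haar-random $h\in\Hom(\cA,Q)$.
\end{lem}

\begin{proof}
Given $H$, choose $h$ uniformly among the finitely many surjections $\cA\to Q$ with kernel $H$. The law of $h$ is $\Aut(\cA)$-invariant. The events
\[
E_k=\{h(f_k)\ne h(f_l)\text{ for all }l\ne k\},\qquad k\in\N,
\]
have equal probability, and at most $|Q|$ of them occur simultaneously. So they are null, and $h(\cA')=Q$ almost surely. By invariance under the $\tau_a$, the conditional law of $h(f_1)$ given $h|_{\cA'}$ is invariant under translation by $h(\cA')=Q$, and is therefore uniform. The same applies to every $f_k$. Hence the $h(f_k)$ are independent and uniform, which means that $h$ is Haar-random.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
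We begin with $\cA=\cA_0$. A nonzero subgroup $H$ can be written uniquely as $mH_0$, where $m\ge1$ and $H_0$ lies in no $p\cA$ with $p$ prime. We claim that $H_0$ contains a primitive element. Pick a nonzero $a\in H_0$ and, for each of the finitely many primes $p$ with $a\in p\cA$, an element of $H_0\setminus p\cA$. Together these generate a subgroup of some $\Z^k\le\cA$ that lies in no $p\Z^k$. Its first elementary divisor is $1$, which proves the claim.

Now let $H$ be a CRS. Conditioned on $H\ne0$, the subgroup $H_0$ is again a CRS, so it has finite index by Lemma \ref{lem:finite}. Call $(m,Q)$ the \emph{type} of $H$, where $Q$ is the isomorphism class of $\cA/H_0$. There are countably many types, and the type is $\Aut(\cA)$-invariant. By Lemma \ref{lem:haar}, the law of $H$ conditioned on having type $(m,Q)$ is
\[
\mu_{m,Q}=\text{the law of }m\Ker(h),\qquad h\in\Hom(\cA,Q)\text{ Haar-random}.
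\]
Conversely, $\mu_{m,Q}$ is a CRS. It is concentrated on type $(m,Q)$, since $h$ is almost surely onto and kills some $f_k$. So every CRS is a countable convex combination of the mutually singular CRS's $\delta_{\{0\}}$ and $\mu_{m,Q}$. These are therefore exactly the indecomposable ones.

It remains to match the parameters. The only pair with $m=0$ is $(0,0)$, which gives $\delta_{\{0\}}$. Let $m\ge1$, and let $\nu_p(m)$ be the exponent of $p$ in $m$. A group $D=\oplus_j\Z/p_j^{r_j}\Z$ is over $m$ exactly when $r_j>\nu_{p_j}(m)$ for all $j$, and then
\[
mD\cong\oplus_j\,\Z/p_j^{\,r_j-\nu_{p_j}(m)}\Z .
\]
So $D\mapsto mD$ is a bijection, up to isomorphism, from the groups over $m$ to all finite abelian groups. If $h$ is Haar-random in $\Hom(\cA,D)$, then $mh$ is Haar-random in $\Hom(\cA,mD)$. Hence $m\cA\cap\Ker(h)=m\Ker(mh)$ has law $\mu_{m,mD}$, as required.

Next let $n\ge1$. The preimage in $\cA$ of a CRS of $\cA_n$ is a CRS that contains $n\cA$ almost surely. A subgroup $mH_0$ of type $(m,mD)$ contains $n\cA$ if and only if $m\mid n$ and $n/m$ annihilates $\cA/H_0\cong mD$, that is, if and only if $(m,D)$ is $n$-admissible. For such a pair $\Hom(\cA,D)=\Hom(\cA_n,D)$, and $\mu_{m,mD}$ descends to the law of $m\cA_n\cap\Ker(h)$, which is $\Aut(\cA_n)$-invariant. Every CRS of $\cA_n$ is thus a convex combination of these mutually singular CRS's, and we conclude as before.

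The statement for $\hcA_n$ is the Pontryagin dual of this one. The map $\Ann$ is a homeomorphism from $\Sub(\cA_n)$ onto the space of closed subgroups of $\hcA_n$ (see \cite{Co}), and it intertwines the actions of the two automorphism groups. It sends $m\cA_n\cap\Ker(h)$ to $\Ann(m\cA_n)+\hat h(\hat D)$. Finally, $h\mapsto\hat h$ is an isomorphism of compact groups $\Hom(\cA_n,D)\to\Hom(\hat D,\hcA_n)$, so it preserves Haar measure, and $\hat D\cong D$.
\end{proof}

\end{document}
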